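# Garcia–Stichtenoth codes achieve capacity: typical ranks, higher weights and Feng–Rao distances of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a fixed field, the Goppa bound leaves an algebraic geometry (AG) code short of being MDS by the genus $g$, a constant fraction of the length. We prove that on typical sets of coordinates the loss is *bounded*, provided $g/n$ stays below $R(1-R)$, where $R$ is the rate. Consequently the explicit Garcia–Stichtenoth codes achieve Shannon capacity, with the optimal second-order term, on erasure channels and, over large fixed fields, on $q$-ary symmetric channels. For worst-case sets we improve the known bounds on their generalized Hamming weights by an amount linear in the length. Finally, we compute the Feng–Rao distances of every order for every Arf semigroup in polynomial time, and show that the problem is NP-hard for general semigroups.

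## 1. Introduction

### 1.1 The genus penalty

Let $C$ be a linear $[n,k]$ code over $\mathbb F_q$. For a set $S$ of coordinates, let $\operatorname{rk}S$ be the rank of the corresponding columns of a generator matrix. The generalized Hamming weight $d_r$ is the least support size of an $r$-dimensional subcode. Write $d_r^\perp$ for the weights of $C^\perp$, and put
$$\operatorname{def}S=\min(k,|S|)-\operatorname{rk}S,\qquad \Delta_r=n-k+r-d_r .$$
Both quantities vanish for MDS codes. Some $S$ has $\operatorname{def}S\ge r$ exactly when $\Delta_r\ge r$, so the higher weights measure the worst case of the rank defect. This defect governs erasure decoding, wiretap security and secret sharing.

Say that $C$ has *genus at most $g$* if
$$d_1\ge n-k+1-g,\qquad d_1^\perp\ge k+1-g .$$
By an *AG code* we mean a code $C_L(\mathcal P,G)$ on a curve of genus $g$, with $2g-2<\deg G<n$. This class is closed under duality, and its members have genus at most $g$ by the Goppa bound.

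Let $q=\ell^2$. The $s$-th curve $X_s$ of the Garcia–Stichtenoth tower [GS] has genus
$$g_s=(\ell^{\lfloor s/2\rfloor}-1)(\ell^{\lceil s/2\rceil}-1).$$
It has a rational point $P_\infty$ and at least $n_s=(\ell-1)\ell^s$ others, so $g_s/n_s<1/(\ell-1)$. The Weierstrass semigroups at $P_\infty$ are [PST]
$$\Gamma_1=\mathbb N,\qquad \Gamma_s=\ell\,\Gamma_{s-1}\cup(c_s+\mathbb N),\qquad c_s=\ell^s-\ell^{\lceil s/2\rceil}. \tag{1}$$
They are *Arf*: $x+y-z\in\Gamma_s$ whenever $x,y,z\in\Gamma_s$ and $x,y\ge z$. A *GS code* is an AG code of length $n_s$ on $X_s$. The one-point GS codes, with $G=mP_\infty$, can be constructed in deterministic polynomial time [SAKSD].

### 1.2 Previous results

**Higher weights.** Tsfasman and Vlăduţ [TV, Theorem 5.9] asserted that on optimal towers $\Delta_r=o(n)$ whenever $r$ is proportional to $n$. Geil et al. [GMMMR] observed that the proof needs $r>g$, and left the other cases undecided. For $r\le g$, Clifford's theorem gives $\Delta_r\le g+1-r$ [YKS]. The further asymptotic bounds in [GMMMR, DJX] gain only $O(n/q)$, whereas $g\approx n/\sqrt q$.

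**Feng–Rao distances.** For a numerical semigroup $\Gamma$ of genus $g$ and conductor $c$, put $D(A)=\Gamma\cap(A-\Gamma)$ and
$$\delta^r(m)=\min\{|D(A)| : A\subseteq\Gamma\cap[m,\infty),\ |A|=r\}.$$
These numbers bound the weights $d_r$ of dual one-point codes from below [HP]. For $m\ge2c-1$ one has $\delta^r(m)=m+1-2g+E(\Gamma,r)$, where $E(\Gamma,r)$ is the Feng–Rao number [FM].

For Arf semigroups, the case $r=1$ was solved in [CFM]. The case $r=2$ was solved by Farrán, García-Sánchez and Heredia [FGH], whose paper is our starting point. All Feng–Rao numbers are known for semigroups generated by an interval or by two elements [DFGL]. General lower bounds appear in [BLV, CGLMS].

**Typical sets.** Peng, Chen and Zhao [PCZ] proved that AG secret sharing has a sharp threshold for random coalitions when $q\to\infty$ and $g/\sqrt q\to0$. They left the case of a fixed field open, and suggested that threshold behaviour fails there.

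Tillich and Zémor [TZ] showed that large distance makes the erasure threshold sharp, but this does not locate the threshold; see also [PSZ]. The capacity theorem of [KKMPSU] relies on a doubly transitive automorphism group. In [MT], capacity is reached with AG codes as components of a polar-type construction. Polar codes with large kernels come within $n^{1/2+\alpha}$ symbols of capacity, for any fixed $\alpha>0$ [GRY].

### 1.3 New results

**Theorem 1 (bounded typical defect).** *Let $C$ be an $[n,k]$ code of genus at most $g$, where $g\ge1$ and $gn<k(n-k)$. Put*
$$\beta=\frac{kg}{(k-g)(n-k)},\qquad \theta=\frac{g^2}{(k-g)(n-k-g)} .$$
*Then $\beta,\theta<1$, and the following hold.*

*(a) If $S$ is a uniformly random set of any prescribed size, then for every $j\ge1$,*
$$\Pr(\operatorname{def}S\ge j)\le\beta\,\theta^{\,j-1}.$$

*(b) Reveal the coordinates in random order, and let $T$ be the number needed to determine the codeword. Then*
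$$\mathbb E\,T\le k+\frac{kg}{k(n-k)-gn}.$$

For example, take any GS code of rate $1/2$ over $\mathbb F_{49}$, of any length. At least half of all $k$-sets are information sets, and on average $k+1$ symbols suffice for decoding. The Goppa bound asks for about $k+n/6$.

For a given channel, let $P(C)$ be the block error probability of $C$ under optimal decoding, with equiprobable codewords. Let $P^*(n,k)$ be the minimum over *all* codes of length $n$ with $q^k$ words, linear or not. Let $H_q$ be the $q$-ary entropy function.

**Theorem 2 (capacity).** *Fix $q$. Consider $[n,k]$ codes $C$ of genus at most $\gamma n$, with $n\to\infty$ and $k/n\to R\in(0,1)$. Then*
$$P(C)\le P^*(n,k)+O(n^{-1/2}) \tag{2}$$
*in each of the following cases.*

*(a) On the erasure channel, if $\gamma<R(1-R)$. The estimate is uniform for erasure probabilities in compact subsets of $(0,1)$.*

*(b) On the $q$-ary symmetric channel, if*
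$$\eta:=R-\gamma-\frac8q-(1-p_0)^2-\frac{p_0^2}{q-1}>0\quad\text{and}\quad 2\eta^2>\gamma\ln q+\frac1{q-1}, \tag{3}$$
*where $p_0\in(0,1-1/q)$ solves $H_q(p_0)=1-R$. The estimate is uniform for error probabilities in compact subsets of $(0,1-1/q)$.*

*For every $R\in(0,1)$, both cases apply to GS codes over every sufficiently large fixed field of square order.*

Thus these codes achieve capacity exactly. They also attain the optimal $\sqrt n$ term, the channel dispersion of [PPV]. Case (a) covers $0.22\le R\le0.78$ over $\mathbb F_{49}$, and case (b) covers $R=1/2$ over $\mathbb F_{2^{16}}$. To my knowledge, (2) was not previously known for any explicit family over a fixed alphabet.

The next result addresses the question of [PCZ]: the transition window, a priori of width $2g$, has bounded width.

**Corollary 3 (secret sharing).** *Under the hypotheses of Theorem 2(a), let one coordinate of a random codeword be the secret and the others be the shares. A random set of $k+u$ shares determines the secret, and a random set of $k-u$ shares reveals nothing about it, each except with probability $O(\exp(-\kappa u))$. Here $\kappa>0$ and the implied constant do not depend on $n$.*

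For worst-case sets we prove the following.

**Theorem 4 (square-root law).** *Let $g^*=(1+1/\ell)\ell^s$. Every AG code on $X_s$ satisfies*
$$\Delta_r\le(\sqrt{g^*}-\sqrt r)^2\quad\text{for }r\le\min(k,g^*),\qquad \operatorname{def}S\le g^*/4\quad\text{for all }S.$$
*If $s\to\infty$ and $r/g_s\to\rho\in[0,1)$, then*
$$2\sqrt\rho-1/\ell-o(1)\le E(\Gamma_s,r)/g_s\le2\sqrt\rho+o(1).$$

Up to $O(1/\ell)$, this replaces the known bound $1-\rho$ on $\Delta_r/g$ by $(1-\sqrt\rho)^2$. For $q=49$ and $\rho=1/4$ it gives $0.33$, where Clifford's theorem gives $0.75$.

**Theorem 5 (all Feng–Rao distances).**

*(a) For an Arf semigroup with conductor $c$, the distance $\delta^r(m)$ can be computed in $O((m+r+c)^4)$ arithmetic operations, for all $r$ and $m$.*

*(b) For general numerical semigroups, given by their lists of gaps, computing $E(\Gamma,r)$ is NP-hard.*

**What is not proved.** The worst-case assertion of [TV] remains open. Theorem 1 proves its typical-case form, and Theorem 4 shows that Feng–Rao numbers cannot prove the worst-case form. For fixed $q$, Theorem 2 does not cover rates near $0$ or $1$. Decoding in Theorem 2(a) is Gaussian elimination, but no efficient decoder is claimed in Theorem 2(b).

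## 2. Proof of Theorem 1

Tillich and Zémor [TZ] used $d_j$ to count the coordinates whose addition raises the rank. We apply this to a code and its dual simultaneously, and count exchanges in both directions.

Let $N_j$ be the number of $k$-sets of defect $j$, and put $d_0^\perp=0$.

**Lemma 6 (exchange inequality).** *For any linear code, if $j\ge1$ and $N_j>0$, then*
$$N_j\,d_j\,d_j^\perp\le N_{j-1}\,(k-d_{j-1}^\perp)\,(n-k+1-d_j).$$

*Proof.* We use two facts about an arbitrary set $S$.

- The words of $C$ vanishing on $S$ form a subcode of dimension $k-\operatorname{rk}S$. Its support is the set of coordinates whose addition to $S$ raises the rank.
- The words of $C^\perp$ supported in $S$ form a subcode of dimension $|S|-\operatorname{rk}S$. Its support is the set of elements whose removal from $S$ preserves the rank.

Count the pairs of $k$-sets $(S,S')$ such that $S'=(S\setminus\{x\})\cup\{y\}$ for some $x\in S$ and $y\notin S$, with $\operatorname{def}S=j$ and $\operatorname{def}S'=j-1$.

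Fix $S$. At least $d_j^\perp$ elements $x$ can be removed without changing the span, and at least $d_j$ columns $y$ lie outside that span. Every such choice gives a pair. So there are at least $N_jd_jd_j^\perp$ pairs.

Now fix $S'$. In any pair, $S'\setminus\{y\}\subseteq S$, so removing $y$ from $S'$ lowers the rank to $k-j$. There are at most $k-d_{j-1}^\perp$ such $y$. Given $y$, the column $x$ must lie in the span of $S'\setminus\{y\}$. That span contains at most $n-d_j$ columns, of which $k-1$ belong to $S'\setminus\{y\}$. So there are at most $n-k+1-d_j$ choices of $x$. ∎

**Part (a).** The hypothesis gives $g<\min(k,n-k)$ and
$$(k-g)(n-k-g)-g^2=(k-g)(n-k)-kg=k(n-k)-gn>0. \tag{4}$$
Hence $\beta,\theta<1$. Since $d_j\ge n-k+1-g$ and $d_j^\perp\ge k+1-g$ for $j\ge1$, Lemma 6 yields
$$N_1\le(k/g)\,\theta N_0,\qquad N_j\le\theta N_{j-1}\quad(j\ge2).$$

Let $P_j$ be the probability that a random $k$-set has defect at least $j$. Summing the second inequality gives $P_{j+1}\le\theta P_j$ for $j\ge1$. The first then gives
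$$(1-\theta)P_1\le P_1-P_2\le(k/g)\,\theta\,(1-P_1).$$
By (4), this rearranges to $P_1\le\beta$. This proves (a) for sets of size $k$.

If $|S|<k$, extend $S$ randomly to a $k$-set. If $|S|>k$, pass to a random $k$-subset. Neither operation decreases the defect, so (a) holds for every size.

**Part (b).** Suppose at least $k$ coordinates have been revealed and their rank is below $k$. Some nonzero codeword vanishes on them. It has more than $n-k-g$ nonzero entries among the at most $n-k$ remaining coordinates. The next coordinate therefore raises the rank with conditional probability at least
$$\pi=\frac{n-k-g}{n-k}.$$
By (a), the expected defect of the first $k$ coordinates is at most $\beta/(1-\theta)$. Using (4),
$$\mathbb E\,T-k\le\frac{\beta}{(1-\theta)\pi}=\frac{kg}{k(n-k)-gn}.\qquad∎$$

## 3. Erasures and secret sharing

**Proof of Theorem 2(a).** Let $p$ be the erasure probability, and let $N\sim\operatorname{Bin}(n,1-p)$ be the number of symbols received. Put
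$$\mu=\max_j\Pr(N=j)=O(n^{-1/2}).$$
The received positions can be taken to be the first $N$ in an independent random ordering. Decoding succeeds if $N\ge T$, so
$$P(C)\le\Pr(N<k)+\mu\,\mathbb E(T-k).$$
Theorem 1 gives $\mathbb E(T-k)=O(1)$.

Now take any code with $q^k$ words and any decoder. Given $j<k$ received positions, the decoder has at most $q^j$ possible inputs, so it succeeds with probability at most $q^{j-k}$. Hence
$$P^*(n,k)\ge\Pr(N<k)-\mu/(q-1),$$
and (2) follows. ∎

In particular, if $k=(1-p)n-z\sqrt{np(1-p)}+o(\sqrt n)$, then $P(C)\to\Phi(-z)$, where $\Phi$ is the normal distribution function.

**Proof of Corollary 3.** Let $J$ be the defect of the first $k$ revealed coordinates. The proof of Theorem 1(b) shows that
$$\Pr(T>k+u)\le\Pr(J>\pi u/2)+\Pr\big(\operatorname{Bin}(u,\pi)<\pi u/2\big).$$
Both terms decay exponentially in $u$, uniformly for large $n$.

Apply this to $C$ punctured at the secret coordinate. The punctured code has dimension $k$ and the same genus bound, so this proves the first assertion.

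A set $S$ of shares reveals information exactly when some word of $C^\perp$ is nonzero at the secret coordinate and zero on all shares outside $S$. In that case the shares outside $S$ do not determine the secret in the scheme defined by $C^\perp$. If $|S|=k-u$, there are $(n-k)+(u-1)$ such shares. The second assertion thus follows from the first, applied to $C^\perp$. ∎

The bounded defect in Theorem 1 cannot be improved to a vanishing one over a fixed field. Modulo $k-2$ independent columns, the other columns lie on the $q+1$ lines through the origin of a plane. Two random ones are therefore dependent with probability at least $1/(q+1)-o(1)$ as $n-k\to\infty$.

## 4. Symmetric channels

We use a union bound conditioned on the noise weight, in the manner of Poltyrev [Po]. We also use the classical principle that a large dual distance makes the weight distribution nearly binomial; see [KL].

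Let $C$ have genus at most the integer $g\le\gamma n$, and let $A_w$ count its words of weight $w$. Put
$$\sigma_w=\binom nw(q-1)^w,\qquad V_t=\sum_{w\le t}\sigma_w.$$
Let $\tau$ be the least even integer that is at least $8n/q$, and let $w_0=n-k+g+\tau$.

**Lemma 7.** *For $w\ge1$,*
$$A_w\le q^{g}\exp\!\Big(\frac n{q-1}\Big)\,q^{k-n}\sigma_w .$$
*For $w\ge w_0$, one has $A_w\le2q^{k-n}\sigma_w$.*

*Proof.* For the first bound we may assume $w\ge d_1$. By the Singleton bound, the words supported in a given $w$-set form a space of dimension at most $w-d_1+1\le w+k-n+g$. Sum over all $w$-sets and use $(q/(q-1))^w\le\exp(n/(q-1))$.

Now let $w\ge w_0$. Any $k-g$ coordinates of a random codeword are independent and uniform, and $n-w+\tau\le k-g$. So a random codeword vanishes on a given $(n-w)$-set with probability $q^{w-n}$. Conditionally on this event, any $\tau$ of the other $w$ coordinates are still independent and uniform.

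By the Bonferroni inequalities, the conditional probability that none of these $w$ coordinates is zero is at most
$$\sum_{i=0}^{\tau}(-1)^i\binom wi q^{-i}\le(1-1/q)^w+\binom w\tau q^{-\tau}.$$
Since $\exp(2)<8$,
$$\binom w\tau q^{-\tau}\le\Big(\frac{\exp(1)\,n}{q\tau}\Big)^{\tau}\le\exp(-8n/q)\le(1-1/q)^w.$$
Thus $A_w\le\binom nw q^kq^{w-n}\cdot2(1-1/q)^w=2q^{k-n}\sigma_w$. ∎

**Proof of Theorem 2(b).** Write $|z|$ for Hamming weight. For $z$ uniform of weight $t$, let $F(t)$ be the probability that some nonzero $v\in C$ has $|z-v|\le t$. This bounds the failure probability of nearest-codeword decoding, given noise of weight $t$.

The function $F$ is nondecreasing. Indeed, making one more coordinate of $z$ nonzero raises $|z|$ by one and $|z-v|$ by at most one.

*Step 1: there is $\varepsilon>0$ such that, for large $n$,*
$$F(t)\le3q^{k-n}V_t\qquad\text{whenever }|t/n-p_0|\le2\varepsilon. \tag{5}$$

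For a fixed vector $v$ of weight $w$, the probability $\phi(w)=\Pr(|z-v|\le t)$ depends only on $w$ and $t$. We have
$$F(t)\le\sum_{w\ge1}A_w\phi(w),\qquad \sum_{w\ge0}\sigma_w\phi(w)=V_t.$$
By Lemma 7, the weights $w\ge w_0$ contribute at most $2q^{k-n}V_t$ to the first sum.

For the other weights, fix $z$ of weight $t=xn$, with $x<1-1/q$. By symmetry, $\sum_{w<w_0}\sigma_w\phi(w)$ is the number of vectors $z'$ with $|z'|\le t$ that agree with $z$ in more than $k-g-\tau$ places.

To estimate this number, choose the coordinates of $z'$ independently, equal to $0$ with probability $1-x$ and otherwise uniform among the nonzero elements. Each vector of weight at most $t$ then has probability at least
$$q^{-nH_q(x)}\ge\frac1{(n+1)V_t}.$$
The number of agreements with $z$ is a sum of independent indicators, with mean $n\big((1-x)^2+x^2/(q-1)\big)$.

By (3), we can choose $\eta'\in(0,\eta)$ with $2\eta'^2>\gamma\ln q+1/(q-1)$. For $x$ near $p_0$ and large $n$, the threshold $k-g-\tau$ exceeds the mean by at least $\eta'n$. Hoeffding's inequality gives
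$$\sum_{w<w_0}\sigma_w\phi(w)\le(n+1)V_t\exp(-2\eta'^2n).$$
By the first bound in Lemma 7, the weights below $w_0$ contribute $o(q^{k-n}V_t)$. This proves (5).

*Step 2: the upper bound.* Choose $p_1<1-1/q$ strictly above $p_0$ and above the compact set of error probabilities under consideration. Put $\lambda=(1-p_1)(q-1)/p_1>1$. For $1\le t\le p_1n$ we have $\sigma_t\ge\lambda\sigma_{t-1}$, and hence
$$V_t\ge\lambda V_{t-1},\qquad \sigma_t\ge(1-1/\lambda)V_t. \tag{6}$$

Let $t_0$ be the largest $t$ with $V_t\le q^{n-k}$, so that $t_0/n\to p_0$. By (5) and (6), $F(t)\le3\lambda^{t-t_0}$ for $t_0-\varepsilon n\le t\le t_0$. By monotonicity, $F(t)$ is exponentially small for smaller $t$. Therefore $\sum_{t\le t_0}F(t)=O(1)$.

The noise weight $W$ takes each value with probability $O(n^{-1/2})$, so
$$P(C)\le\Pr(W>t_0)+O(n^{-1/2}).$$

*Step 3: the converse.* For any code with $q^k$ words, the decoding regions partition $\mathbb F_q^n$. Given $W=t$, the success probability is therefore at most $q^{n-k}/\sigma_t$. By (6), this is $O(\lambda^{t_0-t})$ for $t_0<t\le p_1n$. Also $\Pr(W>p_1n)$ is exponentially small. Hence
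$$P^*(n,k)\ge\Pr(W>t_0)-O(n^{-1/2}),$$
which proves (2).

*Step 4: GS codes.* Take $\gamma=1/(\sqrt q-1)$. As $q\to\infty$ with $R$ fixed, we have $p_0\to1-R$, $\eta\to R(1-R)$ and $\gamma\ln q\to0$. So the hypotheses of (a) and (b) hold for all large square $q$.

For $q=2^{16}$ and $R=1/2$, the inequality $H_q(p)\le p+1/16$ gives $p_0\ge7/16$. Then $\eta>0.179$ and $2\eta^2>0.064$, while $\gamma\ln q+1/(q-1)<0.044$. ∎

## 5. Proof of Theorem 4

For a numerical semigroup $\Gamma\ne\mathbb N$ and a finite nonempty $A\subset\mathbb N$, put
$$B(A)=\{b\ge1:(A+b)\cap\Gamma=\emptyset\},\qquad b_r(\Gamma)=\max_{|A|=r}|B(A)|.$$

**Lemma 8.** $E(\Gamma,r)=g+r-1-b_r(\Gamma)$.

*Proof.* Let $m\ge2c-1$ and $|A|=r$. For $1\le b\le m$, the integer $m-b$ lies in $D(m+A)$ exactly when $m-b\in\Gamma$ and $b\notin B(A)$. If $b\in B(A)$, then $b<c$, so $m-b\in\Gamma$. Thus $D(m+A)$ has exactly $m-g-|B(A)|$ elements below $m$. It has at least $r$ elements in $[m,\infty)$.

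Replace $m+A$ by the $r$ smallest elements of $D(m+A)\cap[m,\infty)$. The new set $D$ is contained in the old one and has exactly $r$ elements in $[m,\infty)$. Therefore $\delta^r(m)=m-g+r-b_r(\Gamma)$. ∎

For $m\ge 2c-1$, the Feng–Rao bound thus reads $\Delta_r\le b_r(\Gamma)$.

**Lemma 9.** *If $A,B\subset\mathbb N$ are nonempty and $(A+B)\cap\Gamma_s=\emptyset$, then $\sqrt{|A|}+\sqrt{|B|}\le\sqrt{g^*}$.*

*Proof.* By (1), $\Gamma_s$ contains $e=\ell^{s-1}$ and every integer that is at least $\ell e$. Suppose $A$ meets $\alpha$ residue classes modulo $e$, and $B$ meets $\alpha'$ classes. No sum $a+b$ is divisible by $e$, so $\alpha+\alpha'\le e$.

Let $u$ and $u'$ be the largest numbers of elements of $A$ and of $B$, respectively, in one class. Then
$$(u-1)e+(u'-1)e\le\max A+\max B<\ell e,$$
so $u+u'\le\ell+1$. By Cauchy–Schwarz,
$$\sqrt{|A|}+\sqrt{|B|}\le\sqrt{\alpha u}+\sqrt{\alpha'u'}\le\sqrt{e(\ell+1)}=\sqrt{g^*}.\qquad∎$$

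**The bounds for codes.** Let $Z$ be a divisor on $X_s$. Write $h^0=\dim L(Z)$ and $h^1=\dim\Omega(Z)$, where $\Omega(Z)$ is the space of differentials with divisor at least $Z$. Assume $h^0,h^1\ge1$. With $v$ the valuation at $P_\infty$, put
$$A=\{v(f)+v(Z):0\ne f\in L(Z)\},\qquad B=\{v(\omega)-v(Z)+1:0\ne\omega\in\Omega(Z)\}.$$
These subsets of $\mathbb N$ have sizes $h^0$ and $h^1$. Each $f\omega$ is a nonzero regular differential, so $v(f\omega)+1$ is a Weierstrass gap. Lemma 9 gives
$$\sqrt{h^0}+\sqrt{h^1}\le\sqrt{g^*}. \tag{7}$$

For the code $C_L(\mathcal P,G)$ and a set $S$ of coordinates, take $Z=G-\sum_{P\in S}P$. Then $h^0=k-\operatorname{rk}S$, and Riemann–Roch gives $h^1=|S|-\operatorname{rk}S$. Hence $\operatorname{def}S=\min(h^0,h^1)\le g^*/4$.

Now let $S$ be the zero set of an $r$-dimensional subcode with support size $d_r$. Then $h^0\ge r$ and $h^1=h^0+n-d_r-k\ge\Delta_r$. If $\Delta_r>0$, then (7) gives $\Delta_r\le(\sqrt{g^*}-\sqrt r)^2$.

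**The Feng–Rao numbers.** Lemma 9 gives $b_r(\Gamma_s)\le(\sqrt{g^*}-\sqrt r)^2$. Since $g^*/g_s\to1+1/\ell$, Lemma 8 gives the stated lower bound on $E(\Gamma_s,r)$.

For the upper bound, put
$$j=\lfloor s/2\rfloor,\qquad d=\ell^{s-j},\qquad L=\ell^s(1-\ell^{-\lfloor j/2\rfloor}).$$
Iterating (1) gives
$$\Gamma_s=d\,\Gamma_j\cup\bigcup_{j<i\le s}\ell^{s-i}(c_i+\mathbb N).$$
Since $\ell^{s-i}c_i\ge L$ for $i>j$, every element of $\Gamma_s$ below $L$ is divisible by $d$.

Fix $x$ with $\sqrt\rho<x<1$, and let
$$A=\{0\le a<xL:(a\bmod d)<xd\},$$
$$B=\{0<b<(1-x)L:0<(b\bmod d)<(1-x)d\}.$$
Every sum $a+b$ is less than $L$ and is not divisible by $d$, so it is a gap.

Since $d\to\infty$, $d=o(L)$ and $L\sim g_s$, we have $|A|\sim x^2g_s$ and $|B|\sim(1-x)^2g_s$. In particular $|A|\ge r$ for large $s$. Letting $x$ decrease to $\sqrt\rho$ gives
$$b_r(\Gamma_s)/g_s\ge(1-\sqrt\rho)^2-o(1).$$
Lemma 8 completes the proof. ∎

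## 6. Proof of Theorem 5

### 6.1 Arf semigroups

Write $x\preceq y$ if $y-x\in\Gamma$. Join two distinct integers by an edge if they are comparable in this order.

**Lemma 10.** *Let $\Gamma$ be Arf. If $x<y$ are joined by a path contained in $[x,y]$, then $x\preceq y$.*

*Proof.* Take such a path with the fewest steps, and let their lengths be $s_1,\dots,s_t\in\Gamma$. Two consecutive steps in the same direction could be merged, so the directions alternate. The first and last steps go up.

Suppose $t>1$, so that $t\ge3$. Since the path stays in $[x,y]$, we have $s_2\le s_1$ and $s_{t-1}\le s_t$. Hence some $s_i$ with $1<i<t$ has minimal length. The Arf property gives $s_{i-1}-s_i+s_{i+1}\in\Gamma$. These three steps can therefore be replaced by one, a contradiction. ∎

**Proof of Theorem 5(a).** Put $m'=\max(m,c)$ and $M=m'+r+g$. The set $A=\{m',\dots,m'+r-1\}$ has $|D(A)|\le m'+r-g$. On the other hand, $|D(\{z\})|\ge z+1-2g$ for every $z\in\Gamma$. So every optimal $A$ lies in $U=\Gamma\cap[m,M)$.

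For a set of integers $Y\subseteq[0,M)$, define
$$f_Y(j)=\min\{|O\cap\Gamma|:O\text{ is a down-set of }(Y,\preceq),\ |O\cap U|\ge j\},$$
with $\min\emptyset=\infty$. The down-set of $[0,M)$ generated by $A\subseteq U$ meets $\Gamma$ in exactly $D(A)$. Hence $\delta^r(m)=f_{[0,M)}(r)$.

If $Y$ is the disjoint union of $Y_1$ and $Y_2$, with no edges between them, then
$$f_Y(j)=\min_{0\le i\le j}\big(f_{Y_1}(i)+f_{Y_2}(j-i)\big). \tag{8}$$

Call a connected component of the graph on a subinterval of $[0,M)$ a *block*. A block $Y$ with minimum $x$ and maximum $y$ is the component of $x$ in $[x,y]$. There are therefore at most $M^2$ blocks. Moreover, $Y\setminus\{x\}$ and $Y\setminus\{y\}$ are unions of components of $[x+1,y]$ and $[x,y-1]$, respectively.

By Lemma 10, $x\preceq y$. So every down-set of $Y$ omits $y$ or contains $x$. Those omitting $y$ are exactly the down-sets of $Y\setminus\{y\}$. Those containing $x$ are exactly the sets obtained by adding $x$ to a down-set of $Y\setminus\{x\}$. Thus
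$$f_Y(j)=\min\Big\{f_{Y\setminus\{y\}}(j),\ \mathbf 1_\Gamma(x)+f_{Y\setminus\{x\}}\big(j-\mathbf 1_U(x)\big)\Big\}. \tag{9}$$

Process the blocks in order of increasing diameter. For each block, finding the components and applying (8) and (9) for all $j$ takes $O(M^2)$ operations. Finally, apply (8) to the components of $[0,M)$. The total is $O(M^4)$. ∎

The recursion works for any $U\subseteq\Gamma\cap[0,M)$. Taking $U=\Gamma\cap[m_1,m_2]$ therefore also computes the relative Feng–Rao bounds for nested dual codes used in ramp secret sharing [GMMMR].

### 6.2 General semigroups

**Proof of Theorem 5(b).** We reduce from CLIQUE. Let $H$ be a graph on $\{1,\dots,\nu\}$ with at least one edge, and let $2\le r\le\nu$.

*Step 1: a translation-invariant graph.* Put $L=4\nu^2$ and $x_i=i+i^2L+i^3L^2$. A sum of three of the $x_i$ determines the first three power sums of the indices, and hence their multiset. Let
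$$\Lambda=\{|x_i-x_j|:ij\text{ is an edge of }H\}.$$
Let $H'$ be the graph on $\mathbb Z$ joining integers whose distance lies in $\Lambda$. An $r$-clique of $H$ clearly gives one of $H'$.

Conversely, translate an $r$-clique of $H'$ so that it contains $0$. Its other elements have the form $x_i-x_j$ for ordered edges $(i,j)$. For two distinct such pairs $(i,j)$ and $(i',j')$, adjacency gives an edge $uv$ with
$$\{i,j',v\}=\{j,i',u\}$$
as multisets.

If $i\ne i'$ and $j\ne j'$, then $i=u=j'$. In that case $u$ occurs twice on the left and only once on the right, which is impossible. So either $i=i'$ and $jj'$ is an edge, or $j=j'$ and $ii'$ is an edge. Ordered pairs that pairwise share a coordinate all share the same one. The $r-1$ pairs therefore give an $r$-clique of $H$.

*Step 2: the semigroup.* Put
$$W=1+\max\Lambda,\quad N=W|\Lambda|,\quad Z=2rN,\quad K=2(Z+W),\quad c=2(N+2)K.$$
List each element of $\Lambda$ exactly $W$ times as $\lambda_1,\dots,\lambda_N$, and set
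$$J=\bigcup_{i=1}^N\{c/2+iK,\ c/2+iK+\lambda_i\},\qquad \Gamma=\{0\}\cup J\cup(c+\mathbb N).$$
This is a semigroup, because its nonzero elements all exceed $c/2$. Its conductor is polynomial in $\nu$.

In computing $b_r(\Gamma)$ we may assume $\min A=0$, by shifting $A$ down and $B(A)$ up. Let $a=\max A$. Then
$$B(A)=[1,c-1-a]\setminus(J-A).$$
If $a>Z$, then $|B(A)|\le c-1-Z$.

If $a\le Z$, the $N$ pairs forming $J$ give disjoint subsets of $J-A$, all inside $[1,c-1-a]$. The $i$-th subset has size $2r$ minus the number of pairs in $A$ at distance $\lambda_i$. Consequently
$$|B(A)|=c-1-Z-a+W\,\epsilon(A),$$
where $\epsilon(A)$ is the number of edges of $H'$ inside $A$.

A clique has $a<W\le Z$. It follows that $H$ has an $r$-clique if and only if
$$b_r(\Gamma)>c-1-Z+W\Big(\binom r2-1\Big).$$
By Lemma 8, the value of $E(\Gamma,r)$ decides this inequality. ∎

## References

- [BLV] M. Bras-Amorós, K. Lee, A. Vico-Oton, *New lower bounds on the generalized Hamming weights of AG codes*, arXiv:1706.09770.
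- [CFM] A. Campillo, J. I. Farrán, C. Munuera, *On the parameters of algebraic geometry codes related to Arf semigroups*, arXiv:math/9911025.
- [CGLMS] E. Camps-Moreno, O. Geil, H. H. López, G. L. Matthews, R. San-José, *A study of the $m$th relative Feng–Rao distances with a special emphasis on $C_{ab}$ curves*, arXiv:2610.26649.
- [DFGL] M. Delgado, J. I. Farrán, P. A. García-Sánchez, D. Llena, *On the generalized Feng–Rao numbers of numerical semigroups generated by intervals*, arXiv:1105.4833; *On the weight hierarchy of codes coming from semigroups with two generators*, arXiv:1306.2862.
- [DJX] Y. Ding, L. Jin, C. Xing, *Erasure list-decodable codes from random and algebraic geometry codes*, arXiv:1401.2716.
- [FGH] J. I. Farrán, P. A. García-Sánchez, B. A. Heredia, *On the second Feng–Rao distance of algebraic geometry codes related to Arf semigroups*, arXiv:1702.08225.
- [FM] J. I. Farrán, C. Munuera, *Goppa-like bounds for the generalized Feng–Rao distances*, Discrete Appl. Math. 128 (2003).
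- [GMMMR] O. Geil, S. Martin, U. Martínez-Peñas, R. Matsumoto, D. Ruano, *On asymptotically good ramp secret sharing schemes*, arXiv:1502.05507.
- [GRY] V. Guruswami, A. Riazanov, M. Ye, *Arıkan meets Shannon: polar codes with near-optimal convergence to channel capacity*, STOC 2020.
- [GS] A. Garcia, H. Stichtenoth, *On the asymptotic behaviour of some towers of function fields over finite fields*, J. Number Theory 61 (1996).
- [HP] P. Heijnen, R. Pellikaan, *Generalized Hamming weights of $q$-ary Reed–Muller codes*, IEEE Trans. Inform. Theory 44 (1998).
- [KKMPSU] S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. Şaşoğlu, R. Urbanke, *Reed–Muller codes achieve capacity on erasure channels*, arXiv:1601.04689.
- [KL] I. Krasikov, S. Litsyn, *On the accuracy of the binomial approximation to the distance distribution of codes*, IEEE Trans. Inform. Theory 41 (1995).
- [MT] I. Márquez-Corbella, J.-P. Tillich, *Attaining capacity with algebraic geometry codes through the $(U|U+V)$ construction and Koetter–Vardy soft decoding*, arXiv:1701.07112.
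- [PCZ] F. Peng, H. Chen, C.-A. Zhao, *Algebraic geometric secret sharing schemes over large fields are asymptotically threshold*, arXiv:2101.01304.
- [Po] G. Poltyrev, *Bounds on the decoding error probability of binary linear codes via their spectra*, IEEE Trans. Inform. Theory 40 (1994).
- [PPV] Y. Polyanskiy, H. V. Poor, S. Verdú, *Channel coding rate in the finite blocklength regime*, IEEE Trans. Inform. Theory 56 (2010).
- [PST] R. Pellikaan, H. Stichtenoth, F. Torres, *Weierstrass semigroups in an asymptotically good tower of function fields*, Finite Fields Appl. 4 (1998).
- [PSZ] H. D. Pfister, O. Sprumont, G. Zémor, *From bit to block: decoding on erasure channels*, arXiv:2501.05748.
- [SAKSD] K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, V. Deolalikar, *A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert–Varshamov bound*, IEEE Trans. Inform. Theory 47 (2001).
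- [TV] M. A. Tsfasman, S. G. Vlăduţ, *Geometric approach to higher weights*, IEEE Trans. Inform. Theory 41 (1995).
- [TZ] J.-P. Tillich, G. Zémor, *Discrete isoperimetric inequalities and the probability of a decoding error*, Combin. Probab. Comput. 9 (2000).
- [YKS] K. Yang, P. V. Kumar, H. Stichtenoth, *On the weight hierarchy of geometric Goppa codes*, IEEE Trans. Inform. Theory 40 (1994).
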